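\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\supp{\operatorname{supp}}
\def\jb#1{\langle #1\rangle}

\begin{document}

\title{Sublinear velocity growth and homogenization at collapse
for the Vlasov-Poisson system in a cosmological setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rein and Rendall showed that spatially periodic perturbations of a Newtonian
universe filled with collisionless matter exist as long as the background
does. For an ever expanding background they bounded the particle velocities
by $t^{2+\epsilon}$. For the same data, with no smallness or symmetry
assumption, we lower this bound to $t^{23/56}$ for an open and to $t^{55/84}$
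for a flat universe. The exponent $23/56$ also holds for an isolated
gravitating system. For a collapsing universe we find the exact order at which
the velocities blow up, and we prove that the density contrast stays bounded
and tends to zero in every $L^q$, $q<\infty$.
\end{abstract}

\section{Introduction}

Collisionless matter in a Newtonian universe is described by a phase space
density $f=f(t,x,v)\ge0$, where $x$ is the comoving position and $v\in\R^3$ is
the velocity relative to the Hubble flow. For spatially periodic matter,
$x\in\T^3=\R^3/\Z^3$, the Vlasov-Poisson system takes the form
\begin{gather}
\partial_tf+\frac1a\,v\cdot\nabla_xf-\frac1a\,(\nabla_xW+\dot a\,v)\cdot\nabla_vf=0,
\label{vl}\\
\Delta W=4\pi a^2(\rho-a^{-3}),\qquad \rho=\int f\,dv .\label{po}
\end{gather}
Here $a^{-3}$ is the density of the homogeneous background. The scale factor
$a>0$ solves
\begin{equation}\label{ae}
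\ddot a=-\frac{4\pi}3a^{-2},\qquad a(0)=1,
\end{equation}
on a maximal interval $[0,T_a[$. The regularity of $f$ is governed by
\[
P(t):=\sup\{|v| \mid (x,v)\in\supp f(t)\}.
\]

Rein and Rendall \cite{RR} proved that classical solutions exist on all of
$[0,T_a[$, and that $P(t)=O(t^{2+\epsilon})$ for every $\epsilon>0$ if the
universe expands forever. If it collapses, their theorem says nothing about
the limit $t\to T_a$. We know of no later improvement of either statement for
general data, and we improve both. If the universe expands forever, then
\[
P(t)=O(t^{23/56})\ \text{ if }a\sim t,\qquad
P(t)=O(t^{55/84})\ \text{ if }a\sim t^{2/3}.
\]
We do not claim that these exponents are optimal. If the universe collapses,
then
\[
\frac1{C\,a(t)}\le P(t)\le\frac C{a(t)},\qquad
a^3\rho\le C,\qquad \lim_{t\to T_a}\|a^3(t)\rho(t)-1\|_1=0 .
\]
So inhomogeneities of arbitrary size are erased from the mass density before
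the big crunch.

The paper is arranged as follows. In Sect.~2 we reduce the system to a
Vlasov-Poisson system with a bounded, time-dependent coupling on a torus of
side $L$. Sect.~3 introduces a decomposition into dyadic velocity shells, whose
interaction is estimated in Sect.~4, uniformly in $L$. In Sect.~5 we deduce
that the mass moving faster than $\lambda$ decays like $\lambda^{-9}$, with an
explicit dependence on time. The growth estimates are proved in Sect.~6, and
the collapse is treated in Sect.~7.

We end this introduction with the related literature and the sources of our
tools. For isolated systems global existence is due to Pfaffelmoser
\cite{Pf}, Schaeffer \cite{Sch1}, and Lions and Perthame \cite{LP}. Horst
\cite{Ho} obtained $P(t)=O(t^{1+\epsilon})$; see \cite{Sch2} for a refinement.
As far as we are aware, no exponent below $2/3$ was known for an isolated
gravitating system, for which we obtain $23/56$. Much more is known for
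repulsive forces: Chen and Li \cite{CL} reached $t^{2/15}$ up to a logarithm,
and Wang \cite{W3} recently proved that $P$ is bounded. These results use decay
estimates which fail for gravity, where steady states exist. In the
cosmological setting, perturbations of homogeneous states are studied under
smallness assumptions in \cite{Re} and, for a plasma, in \cite{FU}. Phase
mixing for the linear Vlasov equation is studied in \cite{TV}.

Our main tool from the literature is Serre's compensated integrability
\cite{Se}. Wang \cite{W1} derived from it a space-time $L^2$ bound for $\rho$.
Katriadakis \cite{K} applied it to subsets of particles in order to improve
tail estimates on bounded time intervals. Lemma~\ref{dens} is a variant of
their estimates. Lemma~\ref{pass}(a) is a multiplier form of the argument of
\cite{Pf,Sch1} and is close to the passage lemma in \cite{W3}. The use of the
particle energy, the symmetrization in pairs of particles, and the order of
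the argument (moments first, then a single trajectory) also occur in
\cite{W2,W3}. What gravity requires in addition is a way to handle slow matter
which may stay bound, and accelerated, forever. This is provided by
Lemma~\ref{pass}(b), in which the acceleration of the slow particles does not
appear, and by the bootstrap in Sect.~5. In Sect.~7 we use a representation of
the density as in \cite{LP}, velocity averaging \cite{DL}, and the comparison
of trajectories through maximal functions due to Crippa and De Lellis
\cite{CD}.

\section{The background and two changes of variables}

We distinguish three types of solutions of (\ref{ae}).

\smallskip\noindent
{\bf Case A1} (open), $\dot a(0)>\sqrt{8\pi/3}$: $T_a=\infty$, and $\dot a$
lies between two positive constants.

\smallskip\noindent
{\bf Case A2} (flat), $\dot a(0)=\sqrt{8\pi/3}$: $T_a=\infty$ and
$a(t)=(1+\sqrt{6\pi}\,t)^{2/3}$.

\smallskip\noindent
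{\bf Case B}, $\dot a(0)<\sqrt{8\pi/3}$: $T_a<\infty$ and $a(t)\to0$ as
$t\to T_a$.

\smallskip\noindent
The initial data satisfy
\[
{\rm(D)}\qquad f(0)\in C^1_c(\T^3\times\R^3),\qquad f(0)\ge0,\qquad
\iint f(0)\,dx\,dv=1 .
\]
In \cite{RR} the solution is written as $f=H(a^2v^2)+g$, and (D) is equivalent
to the hypothesis made there on $g(0)$. Since $H$ has compact support, our
upper bounds for $P$ also hold for the support of $g$. We use the following
result \cite[Thm.~6.1, Lemma~5.2]{RR}.

\begin{thm}\label{rr}
Under {\rm(D)} the system (\ref{vl}), (\ref{po}) has a unique classical
solution on $[0,T_a[$, and $P$ is locally bounded. Moreover,
$a^3\iint v^2f\,dx\,dv$ is bounded in Cases A1 and A2, and
$a^5\iint v^2f\,dx\,dv$ is bounded in Case B.
\end{thm}

Let $G$ be the periodic Green's function. It is even, and $G(x)+1/|x|$ is
smooth on $[-1/2,1/2]^3$, cf.\ \cite[Lemma~4.1]{RR}. We pass to the variables
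known in cosmology as supercomoving,
\[
\tau:=\int_0^ta^{-2}\,dt',\qquad p:=av,\qquad F(\tau,x,p):=f(t,x,v).
\]
Then $\varrho:=\int F\,dp=a^3\rho$ has mean one, and
\begin{equation}\label{sc}
\partial_\tau F+p\cdot\nabla_xF+a\,E\cdot\nabla_pF=0,\qquad
E:=-\nabla G*\varrho .
\end{equation}
Since $\frac d{d\tau}a^{-1}=-\dot a$ and
$\frac{d^2}{d\tau^2}a^{-1}=4\pi/3$, we have
$a^{-1}=1-\dot a(0)\tau+\frac{2\pi}3\tau^2$. In Case B the variable $\tau$
therefore runs through $[0,\infty[$, the function $a$ has bounded variation,
and
\begin{equation}\label{atau}
C^{-1}(1+\tau)^{-2}\le a\le C(1+\tau)^{-2}.
\end{equation}

For $L\ge1$ let $\Omega:=\R^3/L\Z^3$ and $G_L(x):=L^{-1}G(x/L)$. Given
$\tau_0$, the function
\begin{equation}\label{resc}
(s,x,v)\mapsto F(\tau_0+s/L^2,\,x/L,\,Lv)
\end{equation}
has mass one on $\Omega\times\R^3$. If we call it $f$ again, it solves
\begin{equation}\label{nf}
\partial_sf+v\cdot\nabla_xf-\kappa(s)\nabla U\cdot\nabla_vf=0,\qquad
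U=G_L*\rho,\qquad\rho=\int f\,dv,
\end{equation}
with $\kappa=a/L$. The new velocity is $\kappa$ times the original one. We also
admit $L=\infty$, with $\Omega=\R^3$ and $G_\infty=-1/|x|$, which corresponds
to an isolated system.

\section{Notation and first bounds}

From here up to Proposition~\ref{supp} we assume:

\smallskip\noindent
(N) $1\le L\le\infty$, $T\ge1$, and $I=[0,s_*]$ with $s_*\le T$. The function
$f\ge0$ is a $C^1$ solution of (\ref{nf}) with compact support in
$I\times\Omega\times\R^3$ and mass one. We have $\kappa\in C^1(I)$ and
\[
\|f\|_\infty+\sup_I\iint v^2f\,dx\,dv+\sup_I|\kappa|+\int_I|\kappa'|\,ds\le C_0 .
\]
Under (N), positive constants $c,C$ depend only on $C_0$, and never on $L$,
$T$, or the support of $f$. We set
\[
D:=1+T/L\le2T,\qquad \Gamma:=(TD^3)^{1/4},\qquad\text{so that } D\le2\Gamma .
\]

For $x\in\Omega$ let $|x|$ be the distance to the origin in $\Omega$. Then
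$|G_L|\le C/|x|$ and $|\nabla G_L|\le C/|x|^2$, so the force is bounded by a
multiple of
\[
K(s,x):=\int_\Omega\frac{\rho(s,y)}{|x-y|^2}\,dy .
\]
The usual interpolation gives $\|\rho(s)\|_{5/3}\le C$, and hence $|U|\le C$.
The Hardy-Littlewood-Sobolev inequality, applied on 27 adjacent cells if
$L<\infty$, gives
\begin{equation}\label{hls}
\iint_{\Omega^2}\frac{\rho_1(x)\rho_2(y)}{|x-y|^2}\,dx\,dy
\le C\|\rho_1\|_{3/2}\|\rho_2\|_{3/2}.
\end{equation}
Along a characteristic $(X,V)$ the particle energy $e:=v^2/2+\kappa U$
satisfies
\begin{equation}\label{en}
\dot e=\kappa'U-\kappa\iint v'\cdot\nabla G_L(X-x')\,f(s,x',v')\,dx'\,dv' .
\end{equation}

The letters $u,w$ denote elements of $\{1,2,4,\dots\}$. With
$\jb v:=(1+v^2)^{1/2}$ and $\Sigma_{1/2}:=\emptyset$ let
\[
\Sigma_w:=\{w\le\jb v<2w\},\qquad
\Sigma_w^*:=\Sigma_{w/2}\cup\Sigma_w\cup\Sigma_{2w},\qquad
\rho_w:=\int_{\Sigma_w}f\,dv .
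\]
Fix smooth cut-offs $0\le\chi_w\le1$ which equal one on $\Sigma_w$, are
supported in $\Sigma_w^*$, and satisfy $|\nabla\chi_w|\le C/w$. We measure the
mass of a shell, the impulse it receives, and its density by
\begin{gather*}
M_w:=\sup_I\int_\Omega\int_{\Sigma_w^*}f\,dv\,dx,\qquad
B_w:=\int_I\int_\Omega\int_{\Sigma_w^*}Kf\,dv\,dx\,ds,\\
S_w:=\|\rho_w\|_{L^2(I\times\Omega)} .
\end{gather*}
By (N) and (\ref{hls}),
\begin{equation}\label{triv}
M_w\le Cw^{-2},\qquad B_w\le CT .
\end{equation}
Finally, for $\delta\ge0$ let
\[
B_{w,u}(\delta):=\int_I\iint_{\{v\in\Sigma_w,\ v'\in\Sigma_u,\ |v-v'|\ge\delta\}}
\frac{f(s,z)f(s,z')}{|x-x'|^2}\,dz\,dz'\,ds,
\]
where $z=(x,v)$, and let $B_{w,u}:=B_{w,u}(0)$. Then $B_w$ is the sum of
$B_{w',u}$ over $w'\in\{w/2,w,2w\}$ and all $u$.

\section{The interaction of velocity shells}

We need the following case of \cite[Thm.~2.2]{Se}. Let $\Theta$ be an
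integrable, compactly supported field of symmetric positive semidefinite
$4\times4$ matrices on $\R^4$ whose row-wise divergence is a finite measure.
Then
\begin{equation}\label{serre}
\int_{\R^4}(\det\Theta)^{1/3}\le C\,\|\operatorname{Div}\Theta\|_{\mathcal M}^{4/3},
\end{equation}
where $\|\cdot\|_{\mathcal M}$ is the total variation.

\begin{lemma}\label{dens}
$S_w^2\le CM_w^{1/3}\,(w^2DM_w+B_w)$.
\end{lemma}

\begin{proof}
We may assume $M_w>0$. Divide $I$ into at most $C(wD+B_w/(wM_w))$ intervals
$J$, each of which has length at most $L/w$ and contributes at most $wM_w$ to
$B_w$. It suffices to show that
\begin{equation}\label{onej}
\int_J\int_\Omega\rho_w^2\,dx\,ds\le CwM_w^{4/3}.
\end{equation}
Extend $f$ periodically. Let $0\le\eta\le1$ equal one on a period cell, be
supported in 27 cells, and satisfy $|\nabla\eta|\le C/L$; for $L=\infty$ take
$\eta=1$. In the variables $(ws,x)\in\R^4$ define
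\[
\Theta:=1_J(s)\,\eta(x)\int\xi\otimes\xi\;\chi_wf\,dv,\qquad\xi:=(1,v/w).
\]
Then
$\operatorname{Div}\Theta=w^{-1}\int\xi\chi_w(\partial_s+v\cdot\nabla_x)(1_J\eta f)\,dv$,
and the volume element is $w\,ds\,dx$. The end points of $J$ contribute at most
$CM_w$ to the total variation, and $\nabla\eta$ contributes at most
$C|J|wM_w/L\le CM_w$. In the remaining term we use (\ref{nf}) and integrate by
parts in $v$. Since $|\nabla_v(\xi\chi_w)|\le C/w$, it contributes at most
$CM_w$ as well.

Fix $(s,x)$ with $r:=\int\chi_wf\,dv>0$. Let $\bar v$ be the mean velocity of
$\chi_wf$ and $\Pi:=\int(v-\bar v)\otimes(v-\bar v)\chi_wf\,dv$. By Chebyshev's
inequality at least half of the mass $r$ lies in the ellipsoid
$(v-\bar v)\cdot\Pi^{-1}(v-\bar v)\le6/r$, whose volume is
$Cr^{-3/2}(\det\Pi)^{1/2}$. As $f\le C_0$, this forces $\det\Pi\ge cr^5$. Where
$1_J\eta=1$ we obtain
\[
\det\Theta=w^{-6}\,r\det\Pi\ge cw^{-6}\rho_w^6,
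\]
and (\ref{serre}) gives (\ref{onej}).
\end{proof}

Next we estimate the time which two particles spend close to each other. Let
$J\subset I$ be a compact interval, and let $\nu$ be a finite measure on the
characteristics $(X,V)$, labelled by their initial values. Put
\[
M_w^\nu:=\sup_{s\in J}\nu\{V(s)\in\Sigma^*_w\},\qquad
B_w^\nu:=\int_J\int1_{\Sigma_w^*}(V)K(s,X)\,d\nu\,ds .
\]
Let $\mu_{w,u}$ be the measure $f(s,x',v')\,dx'\,dv'\,d\nu\,ds$ restricted to
$s\in J$, $V(s)\in\Sigma_w$, $v'\in\Sigma_u$, and let $d:=X(s)-x'$. We shall
use Dirac measures and the \emph{full ensemble} $d\nu=f(0,z)\,dz$, $J=I$. For
the latter $M_w^\nu=M_w$ and $B_w^\nu=B_w$.

\begin{lemma}\label{pass}
Let $r>0$ and $q:=\max\{w,u\}$.
\begin{itemize}
\item[(a)] We have $\int_{|d|\le r}|V-v'|^2\,d\mu_{w,u}\le Cr\,Q_{w,u}$, where
\[
Q_{w,u}:=q^2DM_w^\nu M_u+\frac qwB_w^\nu M_u+\frac quM_w^\nu B_u .
\]
\item[(b)] For the full ensemble and $u\le w/64$,
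\[
\mu_{w,u}\{|d|\le r\}\le Cr\,w^{-2}\,(w^2DM_w+B_w+B_{w/32}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $r\ge L/4$, then $T\le4rD$, and both claims follow because $\mu_{w,u}$ has
mass at most $TM^\nu_wM_u$. Let $r<L/4$. Take a cut-off $\eta(d)$ which is one
for $|d|\le L/4$ and zero for $|d|\ge L/3$, with $|\nabla\eta|\le C/L$; for
$L=\infty$ take $\eta=1$. On its support we regard $d$ as a vector in $\R^3$
and set
\[
\psi(d):=\frac d{(r^2+d^2)^{1/2}},\qquad
\psi'(d)=\frac{{\rm Id}-\psi\otimes\psi}{(r^2+d^2)^{1/2}} .
\]
Then $|\psi|\le1$, $\psi'\ge0$, and $\psi'\ge c/r$ for $|d|\le r$. Below
$(X',V')$ is a second characteristic and $d=X-X'$.

(a) Differentiate $\chi_w(V)\chi_u(V')\eta(d)\,(V-V')\cdot\psi(d)$ with respect
to $s$. The term containing $\psi'$ is nonnegative. It is at least
$c|V-V'|^2/r$ if $V\in\Sigma_w$, $V'\in\Sigma_u$, and $|d|\le r$. The other
terms are bounded by
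\[
C\,1_{\Sigma_w^*}(V)1_{\Sigma_u^*}(V')
\Bigl(\frac{q^2}L+\frac qwK(s,X)+\frac quK(s,X')\Bigr),
\]
and the function itself by $Cq\,1_{\Sigma_w^*}(V)1_{\Sigma_u^*}(V')$. Now
integrate over $J$, over $(X,V)$ with respect to $\nu$, and over $(X',V')$ with
respect to $f(0,z')\,dz'$.

(b) Let $\zeta$ be smooth, odd, and nondecreasing, with $\zeta'=1$ on
$[-\frac34,\frac34]$ and $\zeta'=0$ outside $[-\frac45,\frac45]$. Let
$\tilde\chi(v')$ be a cut-off which is one for $\jb{v'}\le w/32$ and zero for
$\jb{v'}\ge w/16$, with $|\nabla\tilde\chi|\le C/w$. We differentiate
\[
\chi_w(V)\tilde\chi(V')\eta(d)\,\zeta(\theta),\qquad
\theta:=\omega\cdot\psi(d),\quad\omega:=V/|V| .
\]
On the support of the cut-offs $|V|\ge w/4$ and $|V'|\le|V|/4$. Where
$\zeta'(\theta)\ne0$ we therefore have
\[
\omega\cdot\psi'(d)(V-V')\ge\frac{|V|(1-\theta^2)-|V'|}{(r^2+d^2)^{1/2}}
\ge\Bigl(\frac9{25}-\frac14\Bigr)\frac{|V|}{(r^2+d^2)^{1/2}} .
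\]
So the term containing $\psi'$ is again nonnegative. If $|d|\le r$, then
$|\theta|\le2^{-1/2}<\frac34$, and this term is at least $cw/r$ for
$V\in\Sigma_w$, $V'\in\Sigma_u$. The other terms are bounded by
\[
C\,1_{\Sigma_w^*}(V)\Bigl(\frac wL+\frac1wK(s,X)
+\frac1w1_{\Sigma_{w/32}}(V')K(s,X')\Bigr),
\]
and the function itself by $C1_{\Sigma_w^*}(V)$. Integrate as before and use
that the total mass is one.
\end{proof}

If a measure $\mu$ satisfies $\mu\{|d|\le r\}\le\min\{\alpha r^3,\beta r\}$ for
all $r>0$, then
\begin{equation}\label{ab}
\int|d|^{-2}\,d\mu=2\int_0^\infty\mu\{|d|\le r\}\,r^{-3}\,dr
\le4(\alpha\beta)^{1/2}.
\end{equation}
We apply this first to the full ensemble and then to a single particle.

\begin{cor}\label{ens}
Let $Q_{w,u}$ refer to the full ensemble, and let
$h_w:=T^{1/6}M_w^{1/3}S_w^{2/3}$. Then
\begin{itemize}
\item[(a)] $\delta\,B_{w,u}(\delta)\le C(S_wS_uQ_{w,u})^{1/2}$ for $\delta>0$,
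\item[(b)] $B_{w,u}\le Cw^{-1}(S_wS_u)^{1/2}(w^2DM_w+B_w+B_{w/32})^{1/2}$ for
$u\le w/64$,
\item[(c)] $B_{w,u}\le Ch_wh_u$.
\end{itemize}
\end{cor}

\begin{proof}
By Young's inequality $\mu_{w,u}\{|d|\le r\}\le Cr^3S_wS_u$. So (a) and (b)
follow from Lemma~\ref{pass} and (\ref{ab}). For (c) use (\ref{hls}), the bound
$\|\rho_w\|_{3/2}\le M_w^{1/3}\|\rho_w\|_2^{2/3}$, and H\"older's inequality in
time.
\end{proof}

\begin{cor}\label{one}
Let $P_*\ge1$. Suppose that for $s\in J$ we have $|v|\le P_*$ on $\supp f(s)$,
and that $(X,V)$ is a characteristic with $P_*/2\le|V|\le P_*$ on $J$. Put
\[
A_u:=\int_J\int_\Omega\frac{\rho_u(s,y)}{|X(s)-y|^2}\,dy\,ds,\qquad
A:=\sum_uA_u=\int_JK(s,X(s))\,ds .
\]
Then $A_u=0$ for $u>2P_*$, and
\[
A_u^2\le CTu^3\Bigl(\Bigl(D+\frac A{P_*^2}\Bigr)M_u+\frac{B_u}{uP_*}\Bigr).
\]
\end{cor}

\begin{proof}
The first claim is clear, so let $u\le2P_*$. Take for $\nu$ the Dirac measure
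on $(X,V)$. At most three shells $\Sigma_w$ are visited by $V$. For these, $w$
and $q$ are comparable to $P_*$, and
\[
Q_{w,u}\le CQ,\qquad Q:=(P_*^2D+A)M_u+P_*B_u/u .
\]
For $\delta\in2^{\Z}$ restrict $\mu_{w,u}$ to $\delta\le|V-v'|<2\delta$. Since
$f\le C_0$, we can use (\ref{ab}) with $\alpha=CT\min\{\delta,u\}^3$ and
$\beta=CQ/\delta^2$. If $u\le P_*/8$, only boundedly many $\delta$ occur, all
comparable to $P_*$. If $u>P_*/8$, the sum over $\delta\le2P_*$ is at most
$C(TP_*Q)^{1/2}$. In both cases $A_u^2\le CTu^3Q/P_*^2$.
\end{proof}

\section{A tail estimate}

Define
\[
\Lambda(s):=\sup_{\lambda>0}\lambda^9\iint_{|v|\ge\lambda}f(s,x,v)\,dx\,dv,\qquad
\Lambda_*:=\sup_I\Lambda,\qquad R:=(\Lambda_*+\Gamma^6)^{1/7}.
\]
These numbers are finite, and $R\ge\Gamma^{6/7}\ge T^{3/14}$. Let
\[
m_w:=\min\{w^{-2},R^7w^{-9}\},\qquad n_w:=D+Tw^{-14/3}.
\]
Then $M_w\le Cm_w$. Both $m_w$ and $n_w$ change by a bounded factor when $w$ is
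doubled, and $w^2m_wn_w$ is nonincreasing.

\begin{lemma}\label{imp}
$B_w\le Cw^2m_wn_w$ and $S_w^2\le Cw^2m_w^{4/3}n_w$.
\end{lemma}

\begin{proof}
Only finitely many $B_w$ are nonzero, so $N:=1+\sup_wB_w/(w^2m_wn_w)$ is
finite. Lemma~\ref{dens} and (\ref{triv}) give the two bounds
\[
S_w^2\le CNw^2m_w^{4/3}n_w,\qquad S_u^2\le CTu^{-2/3}.
\]
For $u\le w/64$ we insert them into Corollary~\ref{ens}(b) and get
\[
B_{w,u}\le CN^{3/4}u^{-1/6}\,w^2m_wn_w\,
\bigl(Tw^{-6}m_w^{-2/3}/n_w\bigr)^{1/4}.
\]
The last factor is at most one, because
$Tw^{-6}m_w^{-2/3}=T\min\{w,R\}^{-14/3}\le n_w$. Next,
\begin{equation}\label{h}
h_u^2\le CN^{2/3}\,T^{1/3}u^{4/3}m_u^{14/9}n_u^{2/3}
\le CN^{2/3}u^{-2/9}\,u^2m_un_u ,
\end{equation}
because $Tu^{-2}m_u^{5/3}\le Tu^{-16/3}\le u^{-2/3}n_u$. By
Corollary~\ref{ens}(c),
\[
\sum_{u>w/64}B_{w,u}\le CN^{2/3}w^2m_wn_w .
\]
Summing over all $u$ we find $N\le1+CN^{3/4}$. Hence $N\le C$.
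\end{proof}

\begin{prop}\label{tail}
$\Lambda_*\le32\,\Lambda(0)+C\Gamma^6$.
\end{prop}

\begin{proof}
Choose $\lambda_0\ge128$, depending only on $C_0$, with
$|\kappa U|\le\lambda_0^2/20$. For $\lambda\le\max\{\lambda_0,\Gamma^{6/7}\}$
the bound on the kinetic energy gives
$\lambda^9\iint_{|v|\ge\lambda}f\le C\lambda^7\le C\Gamma^6$. Let $\lambda$ be
larger, and fix $w$ with $w\le\lambda<2w$. Then $w\ge T^{3/14}/2$, so that
$n_u\le CD$ for all $u>w/128$.

Let $\varphi$ be smooth and nondecreasing, zero on $]-\infty,\frac13]$ and one
on $[\frac25,\infty[$. By the choice of $\lambda_0$,
\[
1_{\{|v|\ge\lambda\}}\le\varphi(e/\lambda^2)\le1_{\{|v|\ge3\lambda/4\}},
\]
and $\Phi(s,z):=\varphi'(e/\lambda^2)$ vanishes unless $v\in\Sigma_w^*$. By
(\ref{en}),
\begin{equation}\label{flux}
\begin{split}
\lambda^2\frac d{ds}\int\varphi(e/\lambda^2)f\,dz={}&\kappa'\int U\Phi f\,dz\\
&-\kappa\iint\Phi(z)\,v'\cdot\nabla G_L(x-x')f(z)f(z')\,dz\,dz' .
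\end{split}
\end{equation}
We claim that the $L^1(I)$ norm of the right hand side is at most $CY$, where
\[
Y:=\Gamma w^{1/2}m_w^{5/6}.
\]
The first term contributes at most $Cm_w\le CY$. We split the second term
according to the shell $\Sigma_u$ which contains $v'$. The contribution of this
shell is at most $C\sum_{w'}uB_{w',u}$, where $w'\in\{w/2,w,2w\}$.

\emph{Slow shells: $u\le w/128$ and $u^{14/3}\le T/D$.} Here
$n_u\le2Tu^{-14/3}$, so Lemma~\ref{imp} gives $S_u^2\le CTu^{-16/3}$. It also
gives $S_{w'}^2\le Cw^2m_w^{4/3}D$ and $B_{w'}+B_{w'/32}\le Cw^2m_wD$. By
Corollary~\ref{ens}(b),
\[
uB_{w',u}\le Cu^{-1/3}\,T^{1/4}D^{3/4}w^{1/2}m_w^{5/6}=Cu^{-1/3}Y,
\]
which is summable over $u$.

For every other shell $n_u\le CD$. Let $w'$ be any dyadic number with
$w/128<w'<16w$, and let $q=\max\{w',u\}$. Lemma~\ref{imp} gives
$Q_{w',u}\le Cq^2Dm_wm_u$. By Corollary~\ref{ens}(a), $m_u\le u^{-2}$, and
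$D\le2\Gamma$,
\begin{equation}\label{bd}
\delta B_{w',u}(\delta)\le CqD(wu)^{1/2}(m_wm_u)^{5/6}\le Cq\,u^{-7/6}\,Y .
\end{equation}

\emph{The other shells with $u\le w/128$, and those with $u\ge16w$.} For
$w'\in\{w/2,w,2w\}$ the relative speed is at least $q/2$. With $\delta=q/2$ in
(\ref{bd}) we get $uB_{w',u}\le Cu^{-1/6}Y$, which is summable.

\emph{Neighbouring shells: $w/128<u<16w$.} Their union contains $\Sigma_w^*$.
We may therefore let both $v$ and $v'$ range over this union and exchange $z$
and $z'$. As $\nabla G_L$ is odd, this replaces $\Phi(z)v'$ by
$\frac12(\Phi(z)v'-\Phi(z')v)$. Since $|e(z)-e(z')|\le C(w|v-v'|+1)$,
\[
|\Phi(z)v'-\Phi(z')v|\le C(1+|v-v'|)
\le C+C\sum_\delta\delta\,1_{\{|v-v'|\ge\delta\}},
\]
where $\delta$ runs through the dyadic numbers in $[1,Cw]$. By (\ref{bd}) the
sum contributes at most $Cw^{-1/6}(\ln w)Y\le CY$. By Corollary~\ref{ens}(c)
and the first inequality in (\ref{h}), the constant contributes at most
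\[
CT^{1/3}D^{2/3}w^{4/3}m_w^{14/9}\le C\,T^{1/12}w^{-11/18}\,Y\le CY,
\]
where we used $m_w\le w^{-2}$ and $T\le Cw^{14/3}$. This proves the claim.

Now integrate (\ref{flux}). Since $m_w\le R^7w^{-9}$, we have
$\lambda^7Y\le C\Gamma R^{35/6}$. Taking the supremum over $\lambda$ and $s$ we
obtain
\[
\Lambda_*\le(4/3)^9\Lambda(0)+C\Gamma^6+C\Gamma(\Lambda_*+\Gamma^6)^{5/6}.
\]
The last term is at most $\Lambda_*/2+C\Gamma^6$, and $(4/3)^9<16$.
\end{proof}

\section{Growth of the velocities}

We first pass from the tail of the distribution to its support.

\begin{prop}\label{supp}
Assume {\rm(N)}, and let $P(s)$ be the largest speed in $\supp f(s)$. Then
\[
\max_IP\le\tfrac32P(0)+C(TDR^3)^{1/4}.
\]
\end{prop}

\begin{proof}
We may assume that $P_*:=\max_IP$ exceeds both $\frac32P(0)$ and a large
constant. Then there are a characteristic in the support of $f$ and an interval
$J$ on which $|V|$ goes from $\frac23P_*$ to $P_*$ and stays between these
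values. Since $\kappa U$ is bounded, (\ref{en}) yields
\[
\tfrac5{18}P_*^2\le C+C\sum_uuA_u .
\]
So $\sum_uuA_u\ge cP_*^2$ for some $c\le1$. We shorten $J$ until equality
holds; then $A\le P_*^2$. For $u\le2P_*$, Corollary~\ref{one} and
Lemma~\ref{imp} give
\[
u^2A_u^2\le CT\bigl(Du^5m_u+u^6m_un_u/P_*\bigr)
\le CTDu^5m_u+CT^2u^{-2/3}/P_* .
\]
As $\sum_u(u^5m_u)^{1/2}\le CR^{3/2}$, it follows that
\[
P_*^2\le C(TDR^3)^{1/2}+CTP_*^{-1/2}.
\]
Thus $P_*\le C(TDR^3)^{1/4}+CT^{2/5}$. Finally, $R\ge T^{3/14}$ implies
$(TDR^3)^{1/4}\ge T^{23/56}\ge T^{2/5}$.
\end{proof}

We return to the system (\ref{vl}), (\ref{po}) and state the first main
result. From now on constants may depend on $f(0)$ and $\dot a(0)$.

\begin{thm}\label{main}
Assume {\rm(D)}. Then for all $t\ge0$,
\[
P(t)\le C(1+t)^{23/56}\ \text{ in Case A1},\qquad
P(t)\le C(1+t)^{55/84}\ \text{ in Case A2}.
\]
\end{thm}

\begin{proof}
Let $\alpha:=1$ in Case A1 and $\alpha:=3/2$ in Case A2, so that $a^\alpha$ is
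comparable to $1+t$. Define $t_j$ by $a(t_j)=2^j$, $j\ge0$. On $[t_j,t_{j+1}]$
we use the rescaling (\ref{resc}) with $L=2^j$ and $\tau_0=\tau(t_j)$. Then
$\kappa$ increases from $1$ to $2$, and the $s$-interval has length
\[
L^2\int_{t_j}^{t_{j+1}}a^{-2}\,dt\le t_{j+1}-t_j\le T_j:=C_12^{\alpha j}
\]
for a suitable $C_1\ge1$. By Theorem~\ref{rr}, (N) holds with $T=T_j$ and with
$C_0$ independent of $j$. We mark the associated quantities with the index $j$.
The sequence $\Gamma_j$ is increasing, and
\[
D_j\le C2^{(\alpha-1)j},\qquad\Gamma_j^4\le C2^{(4\alpha-3)j}.
\]

At $t_j$ the rescaled velocity equals the original one, and at $t_{j+1}$ it is
twice the original one. So velocities are halved when we pass from one interval
to the next, and Proposition~\ref{tail} gives
\[
\Lambda_{j+1}(0)\le2^{-9}\bigl(32\Lambda_j(0)+C\Gamma_j^6\bigr).
\]
By induction $\Lambda_j(0)\le C\Gamma_j^6$. Using Proposition~\ref{tail} once
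more, we get $R_j\le C\Gamma_j^{6/7}$. Hence
\[
(T_jD_jR_j^3)^{1/4}\le C2^{\beta j},\qquad
\beta:=\frac14\Bigl(2\alpha-1+\frac9{14}(4\alpha-3)\Bigr)=\frac{64\alpha-41}{56}.
\]
Proposition~\ref{supp} now shows that
\[
\max_{[t_j,t_{j+1}]}P\le\tfrac32P(t_j)+C2^{\beta j},\qquad
P(t_{j+1})\le\tfrac34P(t_j)+C2^{\beta j}.
\]
Therefore $P(t)\le Ca(t)^\beta\le C(1+t)^{\beta/\alpha}$, and $\beta/\alpha$
equals $23/56$ or $55/84$ respectively.
\end{proof}

\begin{cor}
The solution of the gravitational Vlasov-Poisson system for an isolated system
with data $0\le f(0)\in C_c^1(\R^6)$ satisfies $P(t)\le C(1+t)^{23/56}$.
\end{cor}

\begin{proof}
The solution is global and its kinetic energy is bounded, cf.\ \cite{Pf,Ho}.
Divide $f$ by its mass and take this mass as $\kappa$. Then (N) holds on
$[0,T]$ with $L=\infty$, $D=1$, and $C_0$ independent of $T\ge1$.
Proposition~\ref{tail} gives $R\le CT^{3/14}$, and Proposition~\ref{supp} gives
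the claim.
\end{proof}

\section{Behaviour at the collapse}

Our second main result concerns Case B.

\begin{thm}\label{crunch}
Assume {\rm(D)} and Case B. Then for $0\le t<T_a$,
\begin{itemize}
\item[(a)] $C^{-1}\le a(t)P(t)\le C$ and $\|a^3(t)\rho(t)\|_\infty\le C$,
\item[(b)] $\|a^3(t)\rho(t)-1\|_1\le C/\ln(2+1/a(t))$.
\end{itemize}
In particular, $a^3\rho\to1$ in $L^q(\T^3)$ as $t\to T_a$, for every
$q<\infty$.
\end{thm}

The system is invariant under $(t,v)\mapsto(-t,-v)$, which changes the sign of
$\dot a(0)$. So the theorem also describes the approach to the big bang whenever
$\dot a(0)>-\sqrt{8\pi/3}$, in particular in Cases A1 and A2.

\begin{proof}
We work with (\ref{sc}).

\emph{Step 1: the momenta are bounded.} By Theorem~\ref{rr}, (N) holds on each
interval $[n,n+1]$ after a time shift, with $L=T=1$, $\kappa=a$, and $C_0$
independent of $n$. Let $P_*$ be the maximum of $|p|$ on the support of $F$ up
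to some finite time, and suppose that $P_*\ge\max\{1,2P(0)\}$. Along some
characteristic, $|p|$ goes from $P_*/2$ to $P_*$ on an interval $J$ and stays
between these values. On $J\cap[n,n+1]$, Corollary~\ref{one} and (\ref{triv})
give $A_u^2\le Cu(1+A/P_*^2)$ for $u\le2P_*$. Thus $A^2\le C(P_*+A/P_*)$, and
$A\le CP_*^{1/2}$. The force in (\ref{sc}) is at most $CaK$, so by (\ref{atau})
\[
\tfrac12P_*\le CP_*^{1/2}\sum_{n\ge0}(1+n)^{-2}.
\]
Hence $|p|\le b$ on the support of $F$, for a constant $b$. This proves the
upper bounds in (a) and shows that $|E|\le C$. The lower bound follows from
$1=\iint F\le\frac{4\pi}3\|f(0)\|_\infty(aP)^3$.

\emph{Step 2: decay in the time average.} Let $\sigma:=\varrho-1$ and
$1\le\tau_0\le\tau\le2\tau_0$. A hat denotes Fourier coefficients in $x$. We
test (\ref{sc}) at time $s$ with $\exp(-2\pi ik\cdot(x+(\tau-s)p))$, where
$k\in\Z^3\setminus\{0\}$, and obtain
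\begin{align*}
\hat\sigma(\tau,k)={}&\int\hat F(\tau_0,k,p)\,e^{-2\pi i(\tau-\tau_0)k\cdot p}\,dp\\
&-2\pi i\int_{\tau_0}^\tau(\tau-s)a(s)\int k\cdot\widehat{EF}(s,k,p)\,
e^{-2\pi i(\tau-s)k\cdot p}\,dp\,ds .
\end{align*}
The square of the $L^2(\R,d\tau)$ norm of the first term is at most
$Cb^2|k|^{-1}\int|\hat F(\tau_0,k,p)|^2\,dp$. This follows from Plancherel's
theorem in the component of $p$ along $k$ and the Cauchy-Schwarz inequality in
the other two. Further, $|\hat E(k)|=2|\hat\sigma(k)|/|k|$, $\hat E(0)=0$,
$(\tau-s)a(s)\le C/\tau_0$, and
$\int\|EF(s,\cdot,p)\|_2\,dp\le C\|E(s)\|_2$. Minkowski's inequality yields
\[
\|E(\tau)\|_2\le\ell(\tau)+\frac C{\tau_0}\int_{\tau_0}^\tau\|E(s)\|_2\,ds,
\qquad\int\ell^2\,d\tau\le C\|F(\tau_0)\|_2^2\le C .
\]
By Gronwall's lemma $\int_{\tau_0}^{2\tau_0}\|E\|_2\,d\tau\le C\tau_0^{1/2}$.

The averaging lemma in \cite{DL} states the following. If
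$g,g_0,g_1\in L^2(\R\times\R^6)$ and
$\partial_\tau g+p\cdot\nabla_xg=g_0+\operatorname{div}_pg_1$, then the average
of $g$ against a fixed test function of $p$ is bounded in $H^{1/4}(\R^4)$ by a
multiple of the sum of the three $L^2$ norms. We apply it to $F$ times cut-offs
in $\tau$ and $x$. Together with Step~1 this gives
$\int_n^{n+1}\|\sigma\|_{H^{1/4}}^2\,d\tau\le C$ for $n\ge1$. Since
$\|\sigma\|_2\le C\|E\|_2^{1/5}\|\sigma\|_{H^{1/4}}^{4/5}$, H\"older's
inequality implies
\begin{equation}\label{avg}
\int_{\tau_0}^{2\tau_0}\|\sigma(\tau)\|_2\,d\tau\le C\tau_0^{9/10},\qquad\tau_0\ge1 .
\end{equation}

\emph{Step 3: decay at every time.} Let $\mathcal M(s,\cdot)$ be the
Hardy-Littlewood maximal function of the periodic function $|\nabla E(s)|$. We
use the standard estimates, cf.\ \cite{CD},
\begin{gather*}
|E(s,x)-E(s,y)|\le C|x-y|\,(\mathcal M(s,x)+\mathcal M(s,y)),\qquad x,y\in\R^3,\\
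\|\mathcal M(s)\|_2\le C\|\nabla E(s)\|_2\le C\|\sigma(s)\|_2 .
\end{gather*}
Fix $\tau\ge2$ and $\xi\in[0,1]^3$, and let
$\mathcal K:=[0,1]^3\times\{|p|\le b+1\}$. For $z=(x,p)\in\mathcal K$ let $X$
and $\tilde X$ be the trajectories in $\R^3$ which at time $\tau$ have the data
$(x,p)$ and $(x+\xi,p+\xi/\tau)$. In the absence of a force they would meet at
time zero. Their difference $d:=\tilde X-X$ satisfies
\[
d(s)=\frac s\tau\,\xi+\int_s^\tau(s'-s)\,d''(s')\,ds',\qquad|d''|\le\gamma|d|,
\]
where $\gamma(s,z):=Ca(s)(\mathcal M(s,X)+\mathcal M(s,\tilde X))$. Since $E$
is bounded and $a$ is integrable, the momenta of all these trajectories stay in
a fixed ball. The flow preserves volume, so
$\int_{\mathcal K}\gamma(s,z)\,dz\le Ca(s)\|\sigma(s)\|_2$. Set
\[
I_1(z):=\int_0^\tau(1+s)\gamma\,ds,\qquad
I_2(z):=\frac1\tau\int_0^\tau(1+s)^2\gamma\,ds .
\]
Summing (\ref{avg}) over dyadic intervals and using (\ref{atau}), we find
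\begin{equation}\label{i12}
\int_{\mathcal K}I_1\,dz\le C,\qquad\int_{\mathcal K}I_2\,dz\le C\tau^{-1/10}.
\end{equation}

Let $y(s):=\int_s^\tau(1+s')|d''|\,ds'$. Then $|d(s)|\le2s/\tau+y(s)$, and
therefore $-y'\le(1+s)\gamma\,(2s/\tau+y)$ with $y(\tau)=0$. Gronwall's lemma
gives $y(0)\le2I_2\exp I_1$. Moreover $|d(0)|+|d'(0)|\le2/\tau+y(0)$. Since
$F(0)$ is bounded and Lipschitz continuous, and $F$ is constant along
characteristics,
\[
|F(\tau,x+\xi,p+\xi/\tau)-F(\tau,x,p)|\le C\min\{1,\ \tau^{-1}+I_2\exp I_1\}.
\]
The left hand side vanishes for $|p|>b+1$. By (\ref{i12}) the set where
$I_1>\frac1{20}\ln\tau$ has measure at most $C/\ln\tau$. On the rest of
$\mathcal K$ the right hand side has integral at most $C\tau^{-1/20}$. The shift
in $p$ disappears on integration over $p$, so
\[
\|\varrho(\tau,\cdot+\xi)-\varrho(\tau)\|_1\le C/\ln\tau .
\]
Averaging over $\xi\in[0,1]^3$ gives $\|\varrho(\tau)-1\|_1\le C/\ln\tau$ for
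$\tau\ge2$. In view of (\ref{atau}) and $\|\varrho-1\|_1\le2$, this proves (b).
The last assertion follows by interpolation between (a) and (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} Z.~Chen, X.~Li, Asymptotic growth of support and uniform decay of
moments for the Vlasov-Poisson system, {\em SIAM J.\ Math.\ Anal.} 50 (2018).

\bibitem{CD} G.~Crippa, C.~De Lellis, Estimates and regularity results for the
DiPerna-Lions flow, {\em J.\ Reine Angew.\ Math.} 616 (2008), 15--46.

\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions, Global weak solutions of
Vlasov-Maxwell systems, {\em Comm.\ Pure Appl.\ Math.} 42 (1989), 729--757.

\bibitem{FU} D.~Fajman, L.~Urban, Landau damping on expanding backgrounds,
arXiv:2604.14911.

\bibitem{Ho} E.~Horst, On the asymptotic growth of the solutions of the
Vlasov-Poisson system, {\em Math.\ Methods Appl.\ Sci.} 16 (1993), 75--85.

\bibitem{K} E.~Katriadakis, Global well-posedness for the four-dimensional
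repulsive Vlasov-Poisson system and for Vlasov-Riesz equations,
arXiv:2609.09512.

\bibitem{LP} P.-L.~Lions, B.~Perthame, Propagation of moments and regularity
for the 3-dimensional Vlasov-Poisson system, {\em Invent.\ Math.} 105 (1991),
415--430.

\bibitem{Pf} K.~Pfaffelmoser, Global classical solutions of the Vlasov-Poisson
system in three dimensions for general initial data, {\em J.\ Differential
Equations} 95 (1992), 281--303.

\bibitem{Re} G.~Rein, Nonlinear stability of homogeneous models in Newtonian
cosmology, {\em Arch.\ Rational Mech.\ Anal.} 140 (1997); arXiv:gr-qc/9603033.

\bibitem{RR} G.~Rein, A.~D.~Rendall, Global existence of classical solutions to
the Vlasov-Poisson system in a three dimensional, cosmological setting,
{\em Arch.\ Rational Mech.\ Anal.} 126 (1994), 183--201; arXiv:gr-qc/9306021.

\bibitem{Sch1} J.~Schaeffer, Global existence of smooth solutions to the
Vlasov-Poisson system in three dimensions, {\em Comm.\ Partial Differential
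Equations} 16 (1991), 1313--1335.

\bibitem{Sch2} J.~Schaeffer, Asymptotic growth bounds for the Vlasov-Poisson
system, {\em Math.\ Methods Appl.\ Sci.} 34 (2011).

\bibitem{Se} D.~Serre, Compensated integrability. Applications to the
Vlasov-Poisson equation and other models of mathematical physics,
{\em J.\ Math.\ Pures Appl.} 127 (2019), 67--88.

\bibitem{TV} M.~Taylor, R.~Velozo Ruiz, Phase mixing and the Vlasov equation in
cosmology, arXiv:2512.04214.

\bibitem{W1} Z.~Wang, A critical density estimate for the Vlasov-Poisson
system: energy conservation and moment propagation, arXiv:2607.26840.

\bibitem{W2} Z.~Wang, A Coulomb-corrected labeled energy and growth estimates
for the Vlasov-Poisson system, arXiv:2607.26847.

\bibitem{W3} Z.~Wang, Uniform velocity support for the repulsive Vlasov-Poisson
system, arXiv:2611.30914.

\end{thebibliography}

\end{document}
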